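\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\newtheorem*{thmC}{Main Theorem C}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\bH}{\mathbf H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\n}{\mathfrak n}
\newcommand{\Sub}{\mathcal{SUB}}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\rank}{rank}
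\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\title[Groups approximable by a given group]{Locally compact groups
approximable by copies of a given group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A locally compact group $G$ is called $A$-approximable if it is a limit,
in the Chabauty topology, of closed subgroups isomorphic to the group $A$.
Hamrouni and Hofmann classified these groups for $A=\Z$ and $A=\R$.
We classify them for every compactly generated abelian Lie group $A$ and
for every connected nilpotent Lie group $A$. The case of an arbitrary
compactly generated abelian $A$ is reduced to its maximal compact subgroup.
For an arbitrary discrete group $\Gamma$ we classify the connected
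$\Gamma$-approximable groups. Apart from the singleton group, they are the
noncompact nilpotent groups which have a lattice isomorphic to $\Gamma$
and satisfy one algebraic condition that does not involve $\Gamma$.
For a simply connected Lie group with Lie algebra $\n$, the condition says
that some derivation has positive trace on every nonzero quotient of the
$\Der(\n)$-module $\n/[\n,\n]$. This is strictly weaker than the existence
of a positive grading.
\end{abstract}

\maketitle

\section{Preface}

The real line is the limit of its subgroups $\frac1j\Z$, all of which are
copies of one group. Hamrouni and Hofmann \cite{HH} found all locally
compact groups that are limits of copies of $\Z$, and all that are limits
of copies of $\R$. Any locally compact group can take the place of these
two, and we shall call it the \emph{model} of the approximation.

For compactly generated abelian models the answer is governed by three
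ranks. It is given in Main Theorem A, which contains both main theorems
of \cite{HH}. Main Theorem B shows that the answer for $\R$ keeps its
form for every noncompact connected nilpotent Lie group.

Nonabelian discrete models are harder. Since Kuranishi \cite{Ku} it has
been known that a connected Lie group which is a limit of discrete
subgroups is nilpotent. If the subgroups are to be pairwise isomorphic,
one needs a good supply of automorphisms as well. One might guess that a
contracting automorphism is required, and that the maximal compact
subgroup must split off as it does for $\Z$. Both guesses are false.
Main Theorem C gives the exact condition, for all discrete models and all
connected locally compact groups. Its proof uses vector bundles on the
projective line over $\Q$. We do not classify the disconnected groups
approximable by a nonabelian discrete model.

\section{Preliminaries}

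\subsection{Basic concepts and definitions}
For a locally compact group $G$, let $G_0$ be the identity component and
$\comp(G)$ the union of the compact subgroups. A \emph{lattice} is a
discrete cocompact subgroup, and a \emph{circle} is a subgroup isomorphic
to $\T=\R/\Z$. Morphisms are continuous.

The closed subgroups of $G$ form a compact Hausdorff space $\Sub(G)$ in
the Chabauty topology. A net $(H_i)$ converges to $H$ if every open set
meeting $H$ eventually meets $H_i$, and every compact set missing $H$
eventually misses $H_i$ (see \cite[Lemma 2.1]{Co1}). We say that a net of
subgroups, closed or not, \emph{fills} $G$ if it eventually meets each
nonempty open set. For closed subgroups this means $H_i\to G$. A net
fills $\R^n$ if and only if, for each $\varepsilon>0$, its members
eventually contain a vector space basis of vectors shorter than
$\varepsilon$.

\begin{defn}
Let $\cS_A(G)$ be the set of closed subgroups of $G$ that are isomorphic
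to $A$ as topological groups. We call $G$ \emph{$A$-approximable} if
$G\in\overline{\cS_A(G)}$.
\end{defn}

\subsection{Some examples}

\begin{example}
The real Heisenberg group is approximable by the integral one, as one
sees by applying dilations. Its quotient by an infinite cyclic central
subgroup has a lattice isomorphic to $\Z^2$. Being nonabelian, this
quotient is not $\Z^2$-approximable.
\end{example}

\begin{example}\label{e:wild}
Let $D,D'$ be discrete abelian groups and $G=\bigoplus_\N D$, or let them
be compact abelian groups and $G=D^\N$. Then $G$ is
$(D'\times G)$-approximable if and only if $D'$ embeds in $G$. Indeed,
splitting off the first $j$ coordinates we may write
$G=D^j\times G\times G$, and the subgroups $D^j\times D'\times G$ fill $G$.
\end{example}

Thus the problem for arbitrary discrete or compact abelian models
includes an embedding problem for such groups. This is why we take our
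abelian models compactly generated, and seek a fully explicit answer when
they are Lie groups.

\section{The class of approximable groups}

\subsection{Preservation properties}
The following facts are the analogues of the closure properties used in
\cite{HH}. We shall often apply them without comment.

\begin{prop}\label{p:pres}
Let $G$ be a locally compact group.
\begin{enumerate}
\item[(a)] If $(H_i)$ fills $G$, then $(H_i\cap U)$ fills each open
subgroup $U$, and $(f(H_i))$ fills $f(G)$ for each morphism $f$.
\item[(b)] If $C$ is a compact normal subgroup, then $H\mapsto HC/C$ is
continuous on $\Sub(G)$.
\item[(c)] If $G$ is a limit of closed $A$-approximable subgroups, then
$G$ is $A$-approximable.
\item[(d)] If $A$ is abelian, nilpotent or connected, then so is every
$A$-approximable group. A limit of subgroups of order at most $e$ has
order at most $e$.
\end{enumerate}
\end{prop}

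\begin{proof}
Part (a) is immediate, and (b) holds because $G\to G/C$ is continuous and
proper. For (c), the inclusion $\Sub(H)\to\Sub(G)$ is continuous when $H$
is closed. In (d), an identity which holds in $A$ holds on a dense set of
tuples in $G$, and hence everywhere. Connected subgroups lie in the closed
subgroup $G_0$. Finally, a group of order at most $e$ cannot meet $e+1$
disjoint open sets.
\end{proof}

\subsection{Absorbing a compact connected subgroup}
In \cite{HH} the product of $\R$ with its Bohr compactification is
approximated by graphs of rapidly winding one-parameter subgroups. We need
this idea in a more general form.

\begin{lem}[First Key Lemma]\label{l:key1}
Let $C$ be a compact connected central subgroup of $G$, and let $H$ be a
closed subgroup with $HC=G$. Let $\ell\colon G\to Q$ be a morphism which
is trivial on $C$ and whose restriction to $H$ is open. Assume that
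$Q=\R$, or that $Q=\T$ and the circles in $C$ generate a dense subgroup
of $C$. Then $G$ lies in the closure of $\{\theta(H):\theta\in\Aut(G)\}$.
\end{lem}

\begin{proof}
Let $W$ be an open identity neighborhood of $G$. We first find a morphism
$f\colon Q\to C$ with $C\subseteq Wf(Q)$. If $Q=\R$, choose a closed
subgroup $C'\subseteq C\cap W$ such that $C/C'$ is a torus. A dense
one-parameter subgroup of $C/C'$ lifts to $C$, by duality and the
divisibility of $\R$, and the lift serves as $f$. If $Q=\T$, the tori in
$C$ form a directed family with dense union. Moreover, the circles
$\{(t,jt,\dots,j^{d-1}t):t\in\T\}$ fill $\T^d$ as $j\to\infty$. So $f$
exists in this case too.

By compactness, $C\subseteq Wf(J)$ for a compact set $J\subseteq Q$. The
set $\ell(H\cap W)$ is a neighborhood of $0$. Replacing $f$ by
$t\mapsto f(jt)$ for a large integer $j$, we obtain
$C\subseteq Wf(\ell(H\cap W))$. Now $\theta(g)=gf(\ell(g))$ defines an
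automorphism of $G$ which fixes $C$. Since $f(\ell(h))=h^{-1}\theta(h)$,
we have $C\subseteq WW^{-1}\theta(H)$. Hence
$G=C\theta(H)=WW^{-1}\theta(H)$.
\end{proof}

\section{Necessary conditions for abelian models}

\subsection{Background on abelian groups}\label{ss:lca}
Abelian groups are written additively. We use the structure theory in
\cite[Chapter 7]{HM}. A compactly generated locally compact abelian group
has the form
\[
A=\R^a\times\Z^b\times K,\qquad K\text{ compact},
\]
and we fix such a model in this section and the next.

For a locally compact abelian group $G$, put $B=\comp(G)$. This closed
subgroup is the directed union of its compact open subgroups, and $B_0$
is compact. The subgroup $G_1=G_0+B$ is open and has the form
$\R^k\times B$. The discrete group $G/G_1$ is torsion-free, and we denote
its rank by $r$. The symbols $B,k,r$ keep this meaning through
Section~\ref{s:suff}.

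If $L\le B$ is closed, then $P=B/(B_0+L)$ is totally disconnected and is
the union of its compact subgroups. For such a group we write
$\rank P\le m$ if every compact subgroup is topologically generated by
$m$ elements. Thus $\rank P\le0$ means $P=0$, and $\rank P\le1$ means
that $P$ is inductively monothetic in the sense of \cite{HH}. An abelian
profinite group has $m$ topological generators if all its finite
quotients do, and its closed subgroups then have $m$ topological
generators too.

\subsection{Necessity}

\begin{thm}\label{t:nec}
An $A$-approximable group $G$ is abelian and satisfies $a\le k$ and
$a+b=k+r$. Moreover:
\begin{enumerate}
\item[(i)] if $k\ge1$, then $\rank B/(B_0+L)\le k-a$ for some
$L\in\overline{\cS_K(B)}$;
\item[(ii)] if $k=0$, then $B$ is $K$-approximable.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{p:pres}, $G$ is abelian. Let $H_i\to G$ with
$H_i\cong A$, and put $K_i=H_i\cap B\cong K$. Passing to a subnet, we may
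assume $K_i\to L$. If $k=0$, then $B$ is open, so $L=B$. This proves (ii).

Let $U$ be a compact open subgroup of $B$ and put
$J_i=H_i\cap(\R^k\times U)$. Then $J_i\cap U=J_i\cap K_i$. Thus
$J_i/(J_i\cap U)$ is isomorphic to an open subgroup of $H_i/K_i$, say to
$\R^a\times\Z^{b_i}$. It is also the projection of $J_i$ to $\R^k$, which
is closed. These projections fill $\R^k$, so eventually $a+b_i=k$. The
groups $H_i/J_i$ have torsion-free rank $b-b_i$. They fill the discrete
group $G/(\R^k\times U)$, whose torsion-free rank is $r$. Hence
eventually $b-b_i=r$. This gives $a\le k$ and $a+b=k+r$.

Let $U'$ be an open subgroup of $U$ containing $U\cap(B_0+L)$. The compact
set $U\setminus U'$ misses $L$, so eventually $K_i\cap U\subseteq U'$.
The projection $J_i\to U/U'$ then factors through the component group
$\Z^{k-a}$ of $J_i/(J_i\cap U)$, and it is eventually surjective. Hence
the image of $U$ in $B/(B_0+L)$ has $k-a$ topological generators. Every
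compact subgroup of $B/(B_0+L)$ lies in such an image, and (i) follows.
\end{proof}

\section{Sufficient conditions for abelian models}\label{s:suff}

\subsection{Three reductions}

\begin{thm}\label{t:suff}
The conditions of Theorem \ref{t:nec} imply that $G$ is $A$-approximable.
\end{thm}

\begin{proof}
Put $m=k-a=b-r$ and $A'=\R^a\times\Z^m\times K$. The group $G$ is the
directed union of the preimages of the finitely generated subgroups of
rank $r$ in $G/G_1$. Each preimage is isomorphic to $G_1\times\Z^r$. So it
suffices to show that $G_1=\R^k\times B$ is $A'$-approximable. For $k=0$
this is (ii). Assume $k\ge1$.

Given finitely many nonempty open subsets of $B$, choose a compact open
subgroup $U$ of $B$ meeting them all. By (i), $U\subseteq B_0+L+X$ for a
compact group $X=\overline{\langle x_1,\dots,x_m\rangle}$. If
$K'\in\cS_K(B)$ is close enough to $L$, then $B_0+K'+X$ also meets the
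given open sets. So it suffices to treat $\R^k\times(B_0+K'+X)$.

Apply Lemma \ref{l:key1} to this group, with $C=B_0$ and with $\ell$ the
first coordinate. It leaves us to treat $\R^k\times(K'+X)$. Here the
subgroups
\[
H_j=\Bigl\{\Bigl(v,\tfrac1j z,\;y+\sum_{\nu=1}^m z_\nu x_\nu\Bigr):
v\in\R^a,\ z\in\Z^m,\ y\in K'\Bigr\}
\]
are closed and isomorphic to $A'$. Let $O\subseteq K'+X$ be nonempty and
open. Finitely many translates of $O$ by elements of the dense subgroup
$K'+\langle x_1,\dots,x_m\rangle$ cover $K'+X$. Hence finitely many
translates of the set of those $z$ for which $K'+\sum z_\nu x_\nu$ meets
$O$ cover $\Z^m$. It follows that $(H_j)$ fills $\R^k\times(K'+X)$.
\end{proof}

\subsection{The case of Lie models}

\begin{lem}\label{l:lie}
Assume that $K$ is a Lie group.
\begin{enumerate}
\item[(a)] If condition {\rm(i)} holds, it holds with $L\in\cS_K(B)$.
\item[(b)] $B$ is $K$-approximable if and only if $B=B_0+L$ for some
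$L\in\cS_K(B)$, the circles generate a dense subgroup of $B_0$, and
$B_0=0$ in case $K$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P=B/B_0$ and $e=|K/K_0|$. The image in $P$ of a copy of $K$ has order
dividing $e$.

(a) Let $K_i\to L$ with $K_i\cong K$. The images of the $K_i$ in $P$
converge to the image of $L$, which is therefore finite. So
$\rank P\le d$ for some integer $d$, and $\{x\in P:ex=0\}$ has at most
$e^d$ elements. The images of the $K_i$ thus range over a finite set, and
eventually $B_0+K_i=B_0+L$.

(b) Suppose that copies $K_i$ of $K$ fill $B$. Then $P$ is finite, and
eventually $B=B_0+K_i$. In particular $eB=B_0$, since $B_0$ is divisible.
So the tori $eK_i=(K_i)_0$ fill $B_0$, and the stated conditions follow.

The converse is trivial for finite $K$. Otherwise choose a circle
$T\le L$. It is a direct factor of the compact group $B$, say
$B=T\times B'$. Now apply Lemma \ref{l:key1} with $H=L$, with
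$C=B'_0\cong B_0/T$, and with $\ell$ the projection onto $T$.
\end{proof}

Theorems \ref{t:nec} and \ref{t:suff} and Lemma \ref{l:lie} combine as
follows.

\begin{thmA}
Let $A=\R^a\times\Z^b\times K$ with $K$ compact abelian. A locally compact
group $G$ is $A$-approximable if and only if it satisfies the conditions
of Theorem \ref{t:nec}. If $K$ is a Lie group, this is the case precisely
when $G$ is abelian and, in the notation of Section \ref{ss:lca},
\begin{enumerate}
\item[(1)] $a\le k$ and $a+b=k+r$;
\item[(2)] $B$ has a closed subgroup $L\cong K$ with
$\rank B/(B_0+L)\le k-a$;
\item[(3)] in case $k=0$, the circles generate a dense subgroup of $B_0$,
and $B_0=0$ if $K$ is finite.
\end{enumerate}
\end{thmA}

The case $n=1$ of the next corollary consists of the two main theorems
of \cite{HH}.

\begin{cor}
Let $n\ge1$. A locally compact group is $\Z^n$-approximable if and only if
it is abelian and is either discrete and torsion-free of rank $n$, or
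satisfies $k\ge1$, $k+r=n$ and $\rank B/B_0\le k$. It is
$\R^n$-approximable if and only if it is the product of $\R^n$ and a
compact connected abelian group.
\end{cor}

\section{The case of connected nilpotent models}

\subsection{Background on nilpotent groups}\label{ss:nil}
In a connected nilpotent Lie group the union of the compact subgroups is a
central torus, and the quotient by it is simply connected. Let $N$ be a
simply connected nilpotent Lie group with Lie algebra $\n$, and let $V$ be
the vector group $N/[N,N]$. We use the following facts from
\cite[Chapter II]{Ra}. A closed connected subgroup which maps onto $V$
equals $N$. A discrete subgroup whose image spans $V$ is a lattice. A
lattice determines a rational form $\n_\Q$, and its image is a lattice in
$V$. Every isomorphism between lattices of $N$ extends to an automorphism
of $N$.

\begin{lem}\label{l:struct}
Let $G$ be a connected locally compact group which is nilpotent or is a
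limit of discrete subgroups. Then $C=\comp(G)$ is a compact connected
central subgroup, and $G/C$ is a simply connected nilpotent Lie group.
\end{lem}

This is known (see \cite[Section 5.2]{AK} for references), and we recall
the argument.

\begin{proof}
There are arbitrarily small compact normal subgroups $C'$ such that $G/C'$
is a Lie group \cite{MZ}. If $G$ is a limit of discrete subgroups, so is
$G/C'$. By Kuranishi's theorem, quoted in the Preface, $G/C'$ is therefore
nilpotent in either case. For each $C'$, the set $C$ is the preimage of
the central torus $\comp(G/C')$. All assertions follow.
\end{proof}

\begin{lem}\label{l:fill}
A net of subgroups $H_i\le N$ fills $N$ if its images fill $V$.
\end{lem}

\begin{proof}
We use induction on the nilpotency class $c$, and may assume $c\ge2$. Let
$Z$ be the last nontrivial term of the lower central series. The $c$-fold
commutator factors through a multilinear map $V^c\to Z$ whose image spans
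$Z$. Eventually the image of $H_i$ contains a basis of short vectors of
$V$, so $H_i\cap Z$ contains a basis of short vectors of $Z$. Thus, for
any identity neighborhood $W$, eventually $Z\subseteq WH_i$. By induction
a given $g\in N$ eventually lies in $WZH_i\subseteq W^2H_i$.
\end{proof}

\subsection{The classification}
Tori are covered by Main Theorem A. For the other connected nilpotent Lie
groups we obtain:

\begin{thmB}
Let $A$ be a noncompact connected nilpotent Lie group. A locally compact
group is $A$-approximable if and only if it is isomorphic to the product
of $A$ and a compact connected abelian group.
\end{thmB}

\begin{proof}
Since $A$ maps onto $\R$, such a product is $A$-approximable by Lemma
\ref{l:key1}. Conversely, let $H_i\to G$ with $H_i\cong A$. Then $G$ is
connected and nilpotent. Put $C=\comp(G)$ and $N=G/C$. The images of the
$H_i$ in $V$ are vector subspaces which fill $V$. So $H_iC=G$ for some
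$i$. The torus $H_i\cap C=\comp(H_i)$ has a direct complement $C'$ in $C$,
and $G=H_i\times C'$.
\end{proof}

\section{The case of discrete models}

\subsection{The obstruction}
Let $G$ be a noncompact connected nilpotent locally compact group. Put
$C=\comp(G)$ and $N=G/C$, and let $\n$ and $V$ be as above. Pushing out
along a character $\chi\colon C\to\T$ gives a central extension of $N$ by
$\T$. This is a Lie group, and its Lie algebra determines a class
\[
\omega_\chi\in H^2(\n,\R).
\]
All these classes vanish if $G=N\times C$.

A \emph{simple vector} of a vector space is a nonzero product
$\xi_1\wedge\dots\wedge\xi_j$ of $j\ge1$ of its elements. An automorphism
$\alpha$ of the complex Lie algebra $\n_\C$ acts by pullback $\alpha^*$ on
the exterior algebra of $V_\C^*$ and on $H^2(\n_\C,\C)$. We fix arbitrary
norms on these spaces.

\begin{defn}\label{d:obs}
The group $G$ is \emph{obstructed} if there are simple vectors
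$w_1,\dots,w_p$ of $V_\C^*$, with $p\ge1$ and repetitions allowed, such
that
\[
\|\alpha^*w_1\|\cdots\|\alpha^*w_p\|
\]
is bounded on every subset of $\Aut(\n_\C)$ on which each of the maps
$\alpha\mapsto\alpha^*\omega_\chi$ is bounded.
\end{defn}

Since $\Aut(\n_\C)$ has finitely many components, it may be replaced here
by its identity component. As an example, the Heisenberg group modulo an
infinite cyclic central subgroup is obstructed, because a nonzero
$\omega_\chi$ is then itself a simple vector. Section \ref{s:trace} gives
a test in terms of derivations.

\subsection{Reduction to algebraic groups}
Let $\bH$ be a connected linear algebraic group over $\Q$, with a
representation $\rho\colon\bH\to\GL_n$, $n\ge1$, and a second
representation $E$, both defined over $\Q$. Let $E_\Z\subseteq E_\Q$ be a
lattice and let $\omega\in E_\Q$. Call a set $X\subseteq\bH(\R)$
\emph{fine} if for every $\varepsilon>0$ there are $h\in X$ and a
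nonsingular integer matrix $P$ with $\|P\rho(h)\|<\varepsilon$.
Equivalently, for some sequence $h_i\in X$ the lattices generated by the
rows of $\rho(h_i)$ fill $\R^n$.

\begin{lem}[Second Key Lemma]\label{l:key2}
The following are equivalent.
\begin{enumerate}
\item[(1)] For some integer $m\ge1$, the set
$\{h\in\bH(\R):m\,h\omega\in E_\Z\}$ is fine.
\item[(2)] For all simple vectors $w_1,\dots,w_p$ of $\C^n$, $p\ge1$, the
product $\prod_a\|hw_a\|$ is unbounded on some subset of $\bH(\C)$ on
which $h\omega$ is bounded.
\item[(3)] The set $\{h\in\bH(\Q):h\omega-\omega\in E_\Z\}$ is fine.
\end{enumerate}
\end{lem}

We first derive the classification from this lemma. Let $\Gamma$ be a
lattice in $G$, let $\Delta$ be its image in $N$, and put
$m=|\Gamma\cap C|$. The space $H^2(\n,\R)$ classifies the central Lie
extensions of $N$ by $\R$. By Nomizu's theorem \cite{No}, restriction
identifies it with $H^2(\Delta,\R)$. Let $M$ be the image of
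$H^2(\Delta,\Z)$, that is, the kernel of the map to $H^2(\Delta,\T)$.
A rational cocycle on $\n$ yields an extension of $\Delta$ by $\Q$.
Comparing dimensions, we see that $M$ is a lattice contained in
$H^2(\n_\Q,\Q)$.

\begin{lem}\label{l:lift}
Let $\alpha\in\Aut(N)$.
\begin{enumerate}
\item[(a)] If some $\Gamma'\in\cS_\Gamma(G)$ has image $\alpha\Delta$ in
$N$, then $m\,\alpha^*\omega_\chi\in M$ for all $\chi$.
\item[(b)] If $\alpha^*\omega_\chi-\omega_\chi\in M$ for all $\chi$, then
some $\Gamma'\in\cS_\Gamma(G)$ has image $\alpha\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e(\alpha)\in H^2(\Delta,C)$ be the class of the pullback of $G\to N$
along $\alpha|_\Delta$. Then $\chi_*e(\alpha)$ is the image of
$\alpha^*\omega_\chi$ in $H^2(\Delta,\T)$.

(a) The group $\Gamma'\cap C$ is the torsion subgroup of $\Gamma'$, so it
has order $m$. The class $e(\alpha)$ comes from
$H^2(\Delta,\Gamma'\cap C)$, whence $m\,e(\alpha)=0$.

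(b) As $C$ is divisible, $H^2(\Delta,C)=\mathrm{Hom}(H_2(\Delta,\Z),C)$.
Characters separate the points of $C$, so $e(\alpha)=e(\mathrm{id})$.
Hence the preimages of $\Delta$ and $\alpha\Delta$ in $G$ are isomorphic by
a map which induces $\alpha$ and is the identity on $C$. This map is a
homeomorphism, because $C$ is open in both groups. Let $\Gamma'$ be the
image of $\Gamma$.
\end{proof}

By (a) with $\alpha=\mathrm{id}$, the $\omega_\chi$ generate a subgroup of
$\frac1mM$. Finitely many of them, say $\omega_1,\dots,\omega_l$, generate
this subgroup. We attach the following data to $\Gamma$. The group $\bH$
is the identity component of the algebraic group $\Aut(\n_\Q)$, and
$h=\alpha^{-1}$ acts by $\alpha^*$. We take
\[
E=H^2(\n,\R)^l,\qquad E_\Z=M^l,\qquad\omega=(\omega_1,\dots,\omega_l).
\]
Finally, $\rho$ is the action on $V^*$, with coordinates given by a basis
of the image of $\Delta$ in $V$. The rows of $\rho(h)$ then generate the
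image of $\alpha\Delta$ in $V$. Condition (2) says exactly that $G$ is
unobstructed.

\begin{thm}\label{t:necC}
Let $\Gamma$ be a discrete group. A nonsingleton connected
$\Gamma$-approximable group $G$ is nilpotent, noncompact and unobstructed,
and has a lattice isomorphic to $\Gamma$.
\end{thm}

\begin{proof}
By Lemma \ref{l:struct}, $G$ is nilpotent. If it were compact, then
$\Gamma$, and hence $G$, would be finite. Let $\Gamma_i\to G$ with
$\Gamma_i\cong\Gamma$. The images $\Delta_i$ are discrete and fill $N$, so
we may assume that they are lattices. Then the $\Gamma_i$ are lattices too.

Each $\Delta_i$ is isomorphic to $\Gamma$ modulo its torsion subgroup.
Hence $\Delta_i=\alpha_i\Delta_{i_0}$ with $\alpha_i\in\Aut(N)$. After
passing to a subnet we may assume that all $\alpha_i$ lie in one component
of $\Aut(N)$, and after changing $i_0$, in the identity component. For the
data attached to $\Gamma_{i_0}$, Lemma \ref{l:lift}(a) shows that condition
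(1) of Lemma \ref{l:key2} holds. So (2) holds.
\end{proof}

\begin{thm}\label{t:suffC}
If $G$ is connected, nilpotent, noncompact and unobstructed, then $G$ is
$\Gamma$-approximable for every lattice $\Gamma$ of $G$.
\end{thm}

\begin{proof}
Condition (3) of Lemma \ref{l:key2} and Lemma \ref{l:lift}(b) give
subgroups $\Gamma_i\in\cS_\Gamma(G)$ whose images fill $V$. By Lemma
\ref{l:fill} their images fill $N$. A cluster point $H$ of $(\Gamma_i)$
therefore satisfies $HC=G$. Let $\ell\colon G\to N\to\R$ be a surjective
morphism. Its restriction to the $\sigma$-compact group $H$ is surjective,
hence open. Since $\overline{\cS_\Gamma(G)}$ contains $H$ and is invariant
under $\Aut(G)$, it contains $G$ by Lemma \ref{l:key1}.
\end{proof}

\subsection{Proving the Second Key Lemma}
The order of a vector at a valuation is the least order of its
coordinates. An \emph{arc} is a point $q\in\bH(\K((s)))$, for a number
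field $\K\subset\C$, such that $q$ converges for small $s\ne0$ and
$q\omega$ has no pole at $s=0$. For a simple vector $w$ with coordinates
in an extension field of $\K$, put
\[
d_q(w)=-\ord_s(qw).
\]
If $q$ acts on the exterior algebra as $\sum_iq_is^i$, then
$d_q(w)=-\min\{i:q_iw\ne0\}$. Thus $d_q$ is lower semicontinuous for the
Zariski topology on the variety $\Gr$ of all nonzero subspaces of
$n$-space. For a finite list $\cQ$ of arcs, with repetitions allowed, the
set
\[
O_\cQ=\Bigl\{[w]\in\Gr:\sum_{q\in\cQ}d_q(w)>0\Bigr\}
\]
is therefore open and defined over $\Qb$.

\begin{lem}\label{l:alt}
One of the following statements holds.
\begin{enumerate}
\item[(I)] There is a tensor product $w$ of one or more simple vectors of
$\Qb{}^n$ such that the coordinates of $h\mapsto hw$ are integral over the
$\Qb$-algebra generated by the coordinates of $h\mapsto h\omega$.
\item[(II)] For each $p\ge1$, finitely many of the sets $(O_\cQ)^p$ cover
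$\Gr^p$.
\end{enumerate}
\end{lem}

\begin{proof}
We work over $\Qb$. Choose a projective completion $\overline\bH$ of
$\bH$. Let $Y$ be the normalization of the closure of the graph of
$h\mapsto h\omega$ in $\overline\bH\times E$. Then $\bH$ is open in $Y$,
and $Y\to E$ is proper. Let $D_1,\dots,D_e$ be the components of
$Y\setminus\bH$ of codimension one, and put
$d_\nu(w)=-\ord_{D_\nu}(hw)$. These functions are additive on tensor
products.

Let $w_1,\dots,w_p$ be simple vectors. We apply Ville's theorem of the
alternative to the integer matrix $(d_\nu(w_a))$. It gives either integers
$\theta_a\ge0$, not all zero, with $\sum_a\theta_ad_\nu(w_a)\le0$ for all
$\nu$, or integers $n_\nu\ge0$ with $\sum_\nu n_\nu d_\nu(w_a)>0$ for all
$a$.

In the first case put $w=\bigotimes_aw_a^{\otimes\theta_a}$. The
coordinates of $hw$ have no polar divisor on the normal variety $Y$, so
they are regular on $Y$. By properness they are integral over $\Qb[E]$.
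Thus (I) holds.

In the second case choose, for each $\nu$, a curve meeting $D_\nu$
transversally at a general point. Expansion in a local parameter gives an
arc $q_\nu$ with $d_{q_\nu}(w_a)=d_\nu(w_a)$ for all $a$. If $\cQ$
contains $n_\nu$ copies of each $q_\nu$, then all $[w_a]$ lie in $O_\cQ$.

So if (I) fails, the open sets $(O_\cQ)^p$ contain all $\Qb$-points of
$\Gr^p$. Finitely many of them then cover this variety, including its
points over any extension field.
\end{proof}

\begin{lem}\label{l:I}
If {\rm(I)} holds, then conditions {\rm(1)} and {\rm(2)} fail. If
{\rm(II)} holds, then so does {\rm(2)}.
\end{lem}

\begin{proof}
Assume (I). The roots of monic polynomials of fixed degree with bounded
coefficients are bounded, so (2) fails.

Now fix $m$. Multiply $w$ by a positive integer that clears the
denominators in the integral equations. We may then assume that the
coordinates of $hw$ are algebraic integers whenever $m\,h\omega\in E_\Z$.
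The same equations show that $\{gw:g\in\bH(\C),\ g\omega=\omega\}$ is a
finite set of algebraic vectors. Let $\Sigma$ be the finite set of all
their Galois conjugates.

Suppose $m\,h\omega\in E_\Z$ and let $\sigma\in\Aut(\C)$. Then
$h^\sigma\omega=h\omega$, so $h^\sigma=hg$ with $g\omega=\omega$. Hence
\[
(hw)^\sigma=h\,(g^{\sigma^{-1}}w)^\sigma\in h\Sigma.
\]
If $P$ is a nonsingular integer matrix, then $P\rho(h)w$ is a nonzero
vector of algebraic integers, and all its conjugates lie in
$P\rho(h)\Sigma$. A nonzero algebraic integer has a conjugate of absolute
value at least $1$. Since $\Sigma$ is a fixed finite set of tensors of
positive degree, $\|P\rho(h)\|$ is bounded away from $0$. So (1) fails.

Assume (II), and let $w_1,\dots,w_p$ be complex simple vectors. They all
lie in one set $O_\cQ$, so $\sum_ad_q(w_a)>0$ for some $q\in\cQ$. As
$s\to0$, the vector $q(s)\omega$ stays bounded and
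$\prod_a\|q(s)w_a\|\to\infty$.
\end{proof}

Clearly (3) implies (1). In view of Lemmas \ref{l:alt} and \ref{l:I}, it
remains to prove that (II) implies (3). We assume (II) from now on. The
plan is to join many arcs into one rational curve in $\bH$, and to evaluate
this curve at large integers.

Let $F=\Q(t)$. For a closed point $x$ of the projective line over $\Q$,
let $F_x$ be the completion of $F$ and $\cO_x$ its valuation ring. A
\emph{system} is a family $g_x\in\bH(F_x)$ such that
$g_x\omega\in E_\Q\otimes\cO_x$ for all $x$, and $g_x=1$ for $x=0$, for
$x=\infty$ and for almost all other $x$. The modules
$\rho(g_x)^{-1}\cO_x^n$ define a vector bundle with generic fiber $F^n$.
For a subspace $S\ne0$ of $F^n$, represented by a simple vector $w$, put
\[
\psi(S)=-\sum_x\deg(x)\,\ord_x(g_xw),
\]
and put $\psi(0)=0$. This is minus the degree of the subbundle with generic
fiber $S$. The usual inequality for degrees of subbundles reads
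\begin{equation}\label{eq:sub}
\psi(S\cap S')+\psi(S+S')\le\psi(S)+\psi(S').
\end{equation}
For the trivial system, with all $g_x=1$, we have $\psi\ge0$.

\begin{lem}\label{l:step}
There is a constant $c_0\ge0$ with the following property. Given a system
and nonzero subspaces $S_1,\dots,S_n$ of $F^n$, there is a new system whose
function $\psi'$ satisfies
\[
\psi'(S_a)\ge\psi(S_a)+1\quad\text{for all }a,\qquad
\psi'(S)\ge\psi(S)-c_0\quad\text{for all }S.
\]
\end{lem}

\begin{proof}
Fix once and for all finitely many lists $\cQ$ such that the sets
$(O_\cQ)^n$ cover $\Gr^n$, and a number field $\K$ over which all their
arcs are defined. Each primitive element $\tau$ of $\K$ determines a closed
point $x$ of degree $[\K:\Q]$, with $F_x=\K((s))$ and $t=\tau+s$. There are
infinitely many such points.

Represent $S_a$ by a simple vector $w_a(t)$ with polynomial coordinates.
For one of our lists $\cQ$, all the $\K(t)$-points $[w_a(t)]$ lie in
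$O_\cQ$. For almost all $\tau$ we have $w_a(\tau)\ne0$ and
$d_q(w_a(\tau))=d_q(w_a(t))$ for all $a$ and all $q\in\cQ$. Assign to the
entries $q$ of $\cQ$ distinct points $x\ne0$ which come from such $\tau$
and at which $g_x=1$. At the point assigned to $q$, replace $g_x$ by
$q(cs)$, where $c\in\Q^\times$ is chosen as follows.

Write $w_a(\tau+s)=\sum_{j\ge0}w_{aj}s^j$ and $i_a=-d_q(w_{a0})$. The
coefficient of $s^{i_a}$ in $q(cs)w_a(\tau+s)$ is
\[
\sum_{i+j=i_a}c^i\,q_iw_{aj}.
\]
This Laurent polynomial in $c$ is nonzero, because $q_{i_a}w_{a0}\ne0$.
Choose $c$ so that it vanishes for no $a$. The contribution of $x$ to
$\psi(S_a)$ was $0$, and is now at least $[\K:\Q]\,d_q(w_a(t))$. Summing
over $\cQ$ gives the first inequality.

For any $S$, the change at $x$ lowers $\psi(S)$ by at most $n[\K:\Q]$
times the order of the pole of $\rho(q)^{-1}$ (taken as $0$ if there is no
pole). Only finitely many lists are in use, so the second inequality
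follows.
\end{proof}

The next argument uses the fact that the subspaces which need attention
form a flag. This idea underlies the Harder--Narasimhan filtration and the
nondivergence method of Margulis; see \cite[Sections 4 and 5]{KM}.

\begin{lem}\label{l:pos}
There is a system with $\psi(S)>0$ for all $S\ne0$.
\end{lem}

\begin{proof}
Put $\kappa=c_0+1$ and $\phi_\mu(j)=\kappa j^2+\mu j$. Suppose a system
satisfies
\begin{equation}\label{eq:ind}
\psi(S)\ge\phi_\mu(\dim S)\quad\text{for all }S.
\end{equation}
The trivial system does so with $\mu=-\kappa n$. Call $S\ne0$ \emph{tight}
if $\psi(S)<\phi_\mu(\dim S)+\kappa$. Let $S,S'$ be incomparable subspaces
of dimensions $j,j'$, and put $i=\dim(S\cap S')$. By \eqref{eq:sub},
\begin{align*}
\psi(S)+\psi(S')&\ge\phi_\mu(i)+\phi_\mu(j+j'-i)\\
&=\phi_\mu(j)+\phi_\mu(j')+2\kappa(j-i)(j'-i).
\end{align*}
So $S$ and $S'$ are not both tight. The tight subspaces therefore form a
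chain, and there are at most $n$ of them. Apply Lemma \ref{l:step} to a
list containing them all. The new system satisfies
$\psi'(S)\ge\phi_\mu(\dim S)+1$ for every $S\ne0$, tight or not. Thus it
satisfies \eqref{eq:ind} with $\mu+\frac1n$ in place of $\mu$. After
finitely many steps we reach $\mu\ge0$.
\end{proof}

We now use the theorem of Raghunathan and Ramanathan \cite{RR}: over a
field of characteristic zero, a principal bundle on the affine line under a
connected reductive group is the pullback of a bundle over the ground
field.

\begin{lem}\label{l:glue}
For every system there is $g\in\bH(F)$ such that $g\in\bH(\cO_x)g_x$ for
all $x\ne\infty$, and $g(0)=1$.
\end{lem}

\begin{proof}
Let $U$ be the affine line without the points where $g_x\ne1$. Use the
$g_x$ to glue the trivial $\bH$-bundle on $U$ to the trivial bundles on the
formal discs at these points \cite{BL}. A trivialization of the resulting
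bundle provides $g$ with $g\in\bH(\cO_x)g_x$ for all $x\ne\infty$.

Let $\mathbf U$ be the unipotent radical of $\bH$. The induced
$\bH/\mathbf U$-bundle comes from $\Q$ by the theorem just quoted. It is
trivial at the rational point $0$, hence trivial. So the structure group
reduces to $\mathbf U$. This group is an iterated extension of additive
groups, so its bundles over the affine line are trivial. Thus $g$ exists.
It is regular at $0$, and we replace it by $g(0)^{-1}g$.
\end{proof}

We can now prove (3). Take the system of Lemma \ref{l:pos} and the element
$g$ of Lemma \ref{l:glue}. The vector $g(t)\omega$ has no finite pole. So
it is a polynomial in $t$ with rational coefficients and constant term
$\omega$. Consequently $h_i=g(i!)\in\bH(\Q)$ is defined and satisfies
$h_i\omega-\omega\in E_\Z$ for all large $i$.

Vector bundles on the projective line over any field are sums of line
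bundles \cite{HaM}. In matrix form, this gives
\[
\rho(g)^{-1}=R\,\diag(t^{e_1},\dots,t^{e_n})\,P
\]
with $P\in\GL_n(\Q[t])$, $R\in\GL_n(F\cap\cO_\infty)$ and $e_j\in\Z$. Let
$v$ be the $j$th column of $\rho(g)^{-1}P^{-1}$. For $x\ne\infty$ we have
$\ord_x(g_xv)=\ord_x(gv)=0$, while $\ord_\infty(v)=-e_j$. Hence
$e_j=\psi(Fv)>0$, and
\[
P(t)\rho(g(t))=\diag(t^{-e_1},\dots,t^{-e_n})\,R(t)^{-1}
\longrightarrow0\qquad(t\to\infty).
\]
A fixed positive integer multiple of $P$ has entries in $\Z[t]$, and its
values at the integers $i!$ are nonsingular integer matrices. So the $h_i$
form a fine set. This proves (3) and completes the proof of the Second Key
Lemma.

Theorems \ref{t:necC} and \ref{t:suffC} are now established.

\begin{thmC}
Let $\Gamma$ be a discrete group. A nonsingleton connected locally compact
group $G$ is $\Gamma$-approximable if and only if $G$ is nilpotent,
noncompact and unobstructed, and has a lattice isomorphic to $\Gamma$.
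\end{thmC}

\begin{cor}
If a connected locally compact group is approximable by one discrete
group, then it is approximable by each of its lattices.
\end{cor}

\section{Complement: A criterion in terms of derivations}\label{s:trace}

We keep the notation of the last section and identify $V$ with
$\n/[\n,\n]$.

\begin{defn}
A Lie algebra $\mathfrak s$ of derivations of $\n$ is \emph{trace positive}
if some $D\in\mathfrak s$ has positive trace on $V/V'$ for every
$\mathfrak s$-invariant subspace $V'\ne V$.
\end{defn}

Equivalently, the transpose $D^*$ has positive trace on every nonzero
invariant subspace of $V^*$. Conditions of this kind on characters also
occur in nondivergence problems for homogeneous measures; compare
\cite{Zh}.

\begin{prop}\label{p:trace}
Let $\mathfrak s$ be the algebra of all derivations of $\n$ that annihilate
every $\omega_\chi$. If $\mathfrak s$ is trace positive, then $G$ is
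unobstructed. The group $N\times C$ is unobstructed if and only if
$\Der(\n)$ is trace positive.
\end{prop}

\begin{proof}
Let $w_1,\dots,w_p$ be as in Definition \ref{d:obs}. The orbit of
$w_1\otimes\dots\otimes w_p$ under the connected complex algebraic group
with Lie algebra $\mathfrak s_\C$ is bounded, so it is a point. Hence the
subspaces $S_a\subseteq V_\C^*$ represented by the $w_a$ are invariant, and
$\sum_a\tr(D^*|S_a)=0$ for all $D\in\mathfrak s$. But
\[
2\operatorname{Re}\tr(D^*|S_a)=\tr(D^*|S_a+\overline{S_a})
+\tr(D^*|S_a\cap\overline{S_a}),
\]
and both subspaces on the right are defined over $\R$. So $\mathfrak s$ is
not trace positive.

For $N\times C$ we have $\mathfrak s=\Der(\n)$. Suppose this algebra is not
trace positive. By the Jordan--H\"older theorem, the traces on the nonzero
invariant subspaces of $V^*$ form a finite set of linear forms $\tau_a$.
By Gordan's theorem, $\sum\theta_a\tau_a=0$ with $\theta_a\ge0$ not all
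zero. The $\tau_a$ are differentials of characters of the identity
component of $\Aut(\n_\C)$. Multiplicatively independent characters have
linearly independent differentials, so we may take the $\theta_a$ to be
integers. If $w_a$ represents a subspace with trace $\tau_a$, then
$\prod\|\alpha^*w_a\|^{\theta_a}$ is constant on the identity component.
Thus $N\times C$ is obstructed.
\end{proof}

\begin{cor}
For a nonsingleton torsion-free discrete group $\Gamma$, the following are
equivalent.
\begin{enumerate}
\item[(1)] Some connected locally compact group is $\Gamma$-approximable.
\item[(2)] $\Gamma$ is isomorphic to a lattice in a simply connected
nilpotent Lie group $N$ for which $\Der(\n)$ is trace positive.
\end{enumerate}
In this case $N\times C$ is $\Gamma$-approximable for every compact
connected abelian group $C$.
\end{cor}

\begin{proof}
If $G$ is as in (1), then discrete copies of $\Gamma$ meet $\comp(G)$
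trivially, so $G/\comp(G)$ is $\Gamma$-approximable. Everything now follows
from Main Theorem C and Proposition \ref{p:trace}.
\end{proof}

\begin{example}
Dixmier and Lister \cite{DL} found a nonzero rational nilpotent Lie algebra
all of whose derivations are nilpotent. The corresponding group $N$ is a
limit of lattices: apply Lemma \ref{l:fill} to the groups generated by the
elements $\exp(X/j)$, with $X$ in a rational basis. But $N$ is obstructed,
so it is not a limit of pairwise isomorphic discrete subgroups.
\end{example}

A grading of $\n$ in the positive integers makes $\Der(\n)$ trace positive.
Such gradings govern expanding maps and related self-embeddings of
lattices, by work of Cornulier \cite{Co2} and of Dekimpe and Der\'e
\cite{DD}. They are not necessary for approximability.

\begin{example}
Let $\mathfrak f$ be the free nilpotent Lie algebra of class $7$ on $x,y$.
Put $z_i=(\ad x)^{i+1}y$, $u=[z_0,z_2]$ and $v=[z_1,z_2]$. The bidegrees of
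$u$ and $v$ are $(4,2)$ and $(5,2)$. The ideal generated by $u+v$ is
\[
I=\R(u+v)+I',\qquad I'=\R[x,u]+\R[y,u].
\]
We have $[x,u]=v+[z_0,z_3]$, and the two summands are linearly independent.
Hence $v\notin I'$. Let $\n=\mathfrak f/I$, which is defined over $\Q$.

Define derivations $X,Y,J,J'$ of $\mathfrak f$ by sending $(x,y)$ to
$(x,0)$, $(0,y)$, $(0,x)$ and $(y,0)$, respectively. Then $Y(u+v)=2(u+v)$,
and $J$ kills each $z_i$. So $Y$ and $J$ descend to $\n$.

Conversely, a derivation of $\n$ lifts to a derivation
$\delta_0+\delta_1+\cdots$ of $\mathfrak f$ preserving $I$, where
$\delta_i$ raises degrees by $i$. Write $\delta_0=aX+bY+cJ+c'J'$. In degree
$6$ we find $\delta_0u\in\R u$. Since $Ju=0$ and $[J,J']u=2u$, we have
$J'u\ne0$. Comparing bidegrees gives $c'=0$ and $\delta_0u=(4a+2b)u$. The
derivation $\delta_1$ maps $x$ and $y$ into $\R[x,y]$, so it is inner and
$\delta_1u\in I'$. In degree $7$ we therefore get
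$(5a+2b)v\equiv(4a+2b)v$ modulo $I'$, whence $a=0$.

Thus $\Der(\n)$ acts on $V$ as the span of $Y$ and $J$. The proper
invariant subspaces are $0$ and $\R x$, and $Y$ has trace $1$ on both
quotients. So $N$ is approximable by each of its lattices. But every
derivation kills the image of $x$ in $V$, so $\n$ has no positive grading.
\end{example}

Finally, the splitting $G\cong\R\times\comp(G)$ found in \cite{HH} has no
general analogue for nonabelian models, even torsion-free ones.

\begin{example}
Let $\widetilde G$ be the simply connected group whose Lie algebra is free
nilpotent of class $2$ on $x_1,x_2,y$, and put
$G=\widetilde G/\exp(\Z[x_1,x_2])$. The images of $\exp x_1$, $\exp x_2$ and
$\exp y$ generate a torsion-free lattice $\Gamma$ in $G$. Consider the
derivations that act with trace $0$ on the plane $\R x_1+\R x_2$ and send
$y$ to an arbitrary vector. They kill $[x_1,x_2]$, so they induce elements
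of $\mathfrak s$. The only proper subspaces of $V$ which they all preserve
are $0$ and this plane. The derivation with $x_1,x_2\mapsto0$ and
$y\mapsto y$ has trace $1$ on both quotients. So $G$ is
$\Gamma$-approximable. Yet the circle $\comp(G)$ lies in $[G,G]$, and is
therefore not a direct factor.
\end{example}

\end{document}
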